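\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary fibrations and stable structures: a short proof]
{Boundary fibrations and stable generalized complex structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cavalcanti and Klaasse produces stable generalized complex structures from homologically essential boundary (Lefschetz) fibrations over log-symplectic manifolds. We give a short proof which uses only differential forms. Nondegeneracy is reduced to one scalar inequality on the total space. Along the type change locus this inequality concerns a one-form on a circle, and it is solved without putting the fibration in normal form. The pure spinor is then written down explicitly.
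\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex and symplectic structures are both instances of generalized complex structures \cite{Gualtieri,Hitchin}. The \emph{stable} ones \cite{CG18,Goto} are symplectic, up to a $B$-field, outside a codimension-two submanifold $D$ where the type jumps to two. They exist on many four-manifolds that are neither complex nor symplectic \cite{CG09,GH}.

Thurston \cite{Thurston} and Gompf \cite[Theorem 10.2.18]{GS} built symplectic forms on surface bundles and Lefschetz fibrations whose fiber is nonzero in real homology. Cavalcanti and Klaasse \cite{CK} found the counterpart for stable structures. Their maps, called boundary (Lefschetz) fibrations, have fibers which shrink to circles over a hypersurface $Z$ of the base. In this paper we give an elementary proof of their main results \cite[Theorems 7.1 and 7.2]{CK}, which read as follows.

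\begin{thm}\label{thm:four}
Let $f\colon (X^4,D)\to(\Sigma^2,Z)$ be a boundary Lefschetz fibration whose generic fiber is nonzero in $H_2(X\setminus D;\R)$. Suppose that $(\Sigma,Z)$ is log-symplectic, as it is when $[Z]=0\in H_1(\Sigma;\Z_2)$. Then $(X,D)$ admits a stable generalized complex structure if and only if $D$ is coorientable.
\end{thm}

\begin{thm}\label{thm:all}
Let $f\colon (X^{2n},D)\to(Y^{2n-2},Z)$ be a boundary fibration whose generic fiber is nonzero in $H_2(X\setminus D;\R)$. Suppose that $(Y,Z)$ is log-symplectic. Then $(X,D)$ admits a stable generalized complex structure if and only if $D$ is coorientable.
\end{thm}

Coorientability is left out of the statements in the March 2017 version of \cite{CK}, and is included when the four-dimensional result is quoted in \cite{BCK,CW}. It is forced by the conclusion, and Example~\ref{exa:klein} shows that it does not follow from the other hypotheses.

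The proof in \cite{CK} (see also \cite{Klaasse}) lifts $f$ to a morphism of Lie algebroids. It uses a semi-global normal form for $f$ along $D$, the cohomology and residues of the elliptic tangent bundle, and a covering of the base which makes the fibers connected. It then applies a Gompf--Thurston theorem for Lie algebroids, proved with taming almost-complex structures, followed by the correspondence between elliptic symplectic and stable structures \cite[Theorem 3.7]{CG18}. The only other proof we know of, in dimension four and allowing $D$ to cross itself \cite{CKW}, also goes through Lie algebroids and such a correspondence.

We use none of these ingredients, and we do not reprove the general Lie algebroid results that serve as tools in \cite{CK}. Three observations take their place. Let $\sigma$ be the log-symplectic form, write $\sigma^{n-1}=\nu/z$ with $\nu$ a volume form, and put $h=z\circ f$.
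\begin{itemize}
\item For a two-form $\eta$ with a simple angular singularity along $D$, both sides of
\[
h\,(f^*\sigma+t\eta)^n=nt\,f^*\nu\wedge\eta+O(t^2)
\]
are smooth on $X$. So we only have to solve $f^*\nu\wedge\eta>0$ away from the Lefschetz points. This inequality is open and linear in $\eta$, and can be solved one fiber at a time.
\item On a circle fiber in $D$, the inequality can be solved as soon as a certain period is nonzero. If this period vanished, the class of $\eta$ would extend across $D$ near the circle. It would then vanish on the nearby fibers, because a circle has no second cohomology.
\item The pure spinor is given by a formula, on which the axioms can be checked directly.
\end{itemize}
The outside facts we need are the Morse--Bott lemma, Ehresmann's theorem and basic de Rham theory. In particular the theorems of Thurston and Gompf just mentioned, which are the case $D=\emptyset$, are proved along the way.

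Several ideas are borrowed. The form $f^*\sigma+t\eta$ and the patching of primitives are Thurston's, and their use in this setting is due to \cite{CK}. Nodal fibers are handled by Gompf's method \cite[Theorem 10.2.18 and Exercise 10.2.19]{GS}. Our angular forms are among the elliptic forms with zero radial residue used in \cite{CK,CKW}, and Lemma~\ref{lem:rep} is an elementary substitute for the cohomology computations in \cite{CG18,CKW}. Proposition~\ref{prop:spinor} is a direct verification of a special case of \cite[Theorems 3.2 and 3.7]{CG18}; compare also \cite{Goto}.

Throughout, $n\geq2$, the manifolds $X$ and $Y$ are compact and oriented, and $X$ is connected. The submanifolds $D$ and $Z$ are closed and may be empty. The base may have boundary, and components of $Z$ may be boundary components. The argument is unchanged if $X$ has a boundary, disjoint from $D$, which consists of closed fibers near which $f$ is a fiber bundle. A form on $X\setminus D$ is called \emph{smooth on $X$} if it extends smoothly across $D$.

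\subsection*{Organization of the paper}
Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:angular} we introduce angular forms and write down the spinor. In Section~\ref{sec:positive} we solve the inequality $f^*\nu\wedge\eta>0$, and in Section~\ref{sec:main} we deduce both theorems. Section~\ref{sec:examples} gives two examples.

\section{Stable structures, log-symplectic structures and boundary fibrations}
\label{sec:defs}

In this section we define the terms that appear in the two theorems.

\subsection{Stable generalized complex structures}
We work with pure spinors, as in \cite{Gualtieri}.

\begin{defn}\label{defn:gcs}
Let $H$ be a closed real three-form on $X^{2n}$. A \emph{generalized complex structure} on $(X,H)$ is a complex line bundle $K\subset\wedge^\bullet T^*_\C X$ such that:
\begin{itemize}
\item[i)] at each point, $K$ is spanned by a form $e^\gamma\wedge\Theta$, where $\gamma$ is a complex two-form and $\Theta$ is a decomposable $k$-form with $\Theta\wedge\overline\Theta\wedge(\Imag\gamma)^{n-k}\neq0$;
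\item[ii)] $K$ has local generators $\rho$ satisfying $d\rho+H\wedge\rho=\iota_V\rho+\zeta\wedge\rho$ for some complex vector field $V$ and one-form $\zeta$.
\end{itemize}
It is \emph{stable} if the degree-zero parts of its local generators vanish transversally. Their zero set is the \emph{type change locus}. A pair $(X,D)$ \emph{admits} a stable structure if, for some $H$, there is one with type change locus $D$.
\end{defn}

The degree-zero parts form a section of $K^*$, whose derivative identifies the normal bundle $ND$ with $K^*|_D$. So the type change locus is always coorientable.

\subsection{Log-symplectic structures}
These are the inverses of log-Poisson bivectors \cite{GMP}.

\begin{defn}
A \emph{log-symplectic structure} on $(Y^{2n-2},Z)$ is a symplectic form $\sigma$ on $Y\setminus Z$ with the following property. If $z$ is a local defining function for $Z$, then locally $\sigma=d\log|z|\wedge a+c$ with $a$ and $c$ smooth, and $z\sigma^{n-1}$ extends across $Z$ as a volume form.
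\end{defn}

If $Y$ is a surface with area form $\nu$ and $[Z]=0\in H_1(Y;\Z_2)$, then $Z$ has a global defining function $z$, and $\nu/z$ is log-symplectic. The next lemma is standard.

\begin{lem}\label{lem:log}
Let $\sigma$ be log-symplectic and let $\nu$ be a volume form on $Y$. Then $\nu=z\sigma^{n-1}$ for a global defining function $z$ of $Z$. Moreover, $\sigma=d\log|z|\wedge a+c$ with $a$ and $c$ smooth on $Y$ and $a$ closed near $Z$.
\end{lem}

\begin{proof}
The first claim is immediate from the definition, and a partition of unity gives global forms $a$ and $c$. As $d\sigma=0$ we have $dz\wedge da=z\,dc$, so $a$ restricts to a closed form on $Z$. Using a tubular neighbourhood, extend this restriction to a form $a'$ on $Y$ which is closed near $Z$. Then $dz\wedge(a-a')$ vanishes at the points of $Z$, so $d\log|z|\wedge(a-a')$ is smooth. Hence we may replace $a$ by $a'$.
\end{proof}

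\subsection{Boundary (Lefschetz) fibrations}
The following notion is from \cite[Section 5]{CK}.

\begin{defn}
Let $D\subset X^{2n}$ have codimension two and let $Z\subset Y^{2n-2}$ be a hypersurface. Consider a smooth map $f\colon X\to Y$ with $f^{-1}(Z)=D$ such that:
\begin{itemize}
\item[i)] for each local defining function $z$ of $Z$, the function $z\circ f$ is critical along $D$, with definite normal Hessian;
\item[ii)] $f|_D\colon D\to Z$ is a submersion;
\item[iii)] $f|_{X\setminus D}$ is a submersion outside a finite set $\Delta$, whose points are called \emph{nodes}.
\end{itemize}
It is a \emph{boundary fibration} if $\Delta=\emptyset$. It is a \emph{boundary Lefschetz fibration} if $n=2$, the map $f|_\Delta$ is injective, and $f(u_1,u_2)=u_1u_2$ in orientation-preserving complex charts around each node and its image. It is \emph{homologically essential} if its generic fiber, that is, a nonempty regular level set in $X\setminus D$, is nonzero in $H_2(X\setminus D;\R)$.
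\end{defn}

\section{Angular forms and spinors}
\label{sec:angular}

In this section we describe the singular forms we will use. From here to the end of Section~\ref{sec:main}, $f$ is a homologically essential boundary (Lefschetz) fibration, $D$ is cooriented and $\sigma$ is log-symplectic on $(Y,Z)$.

Fix a positive volume form $\nu$ on $Y$, take $z$ from Lemma~\ref{lem:log} and set $h=z\circ f$. As $X\setminus D$ is connected, $h$ does not change sign. We may reverse the orientation of $Y$, since conjugating $u_1$, $u_2$ and the target coordinate then gives new Lefschetz charts. This changes the signs of $\nu$ and $z$, so we assume $h\geq0$.

The Morse--Bott lemma \cite{Nicolaescu} identifies a neighbourhood $U$ of $D$ with a disk bundle in $ND$ in such a way that $h=r^2$, where $r$ is the norm of a bundle metric. We take $U$ with closure disjoint from $\Delta$. The coorientation makes $ND$ a Hermitian line bundle. Let $\theta$ be a connection form on its circle bundle, pulled back to $U\setminus D$. If $w=x_1+ix_2$ is the fiber coordinate of a local unitary trivialization, then
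\begin{equation}\label{eq:theta}
h=|w|^2,\qquad d\log r+i\theta=\frac{dw}{w}+iA,
\end{equation}
with $A$ a smooth real one-form. Hence $d\theta$ and $dh\wedge\theta$ are smooth across $D$, and the latter equals $2\,dx_1\wedge dx_2$ at the points of $D$.

\subsection{Angular forms}
We allow $\theta$ as the only singular term.

\begin{defn}
A two-form on $X\setminus D$ is \emph{angular} if it is closed and equal to $\theta\wedge b+c$, where $b$ and $c$ are smooth on $X$, and $b$ is supported in $U$ and closed near $D$. A \emph{correction} is a one-form $g\theta+\beta$ vanishing near $\Delta$, where $g$ and $\beta$ are smooth on $X$ and $g$ is supported in $U$.
\end{defn}

Corrections form a $C^\infty(X)$-module. Their differentials are angular, because
\begin{equation}\label{eq:dg}
d(g\theta)=-\theta\wedge dg+g\,d\theta.
\end{equation}

\begin{lem}\label{lem:rep}
Every class in $H^2(X\setminus D;\R)$ has an angular representative.
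\end{lem}

\begin{proof}
Let $\xi_0$ be any representative. The set $U\setminus D$ deformation retracts onto a circle bundle over $D$. Averaging over the circle action, we find that $\xi_0$ is cohomologous on $U\setminus D$ to a closed form $\theta\wedge b_0+c_0$, with $b_0$ and $c_0$ pulled back from $D$. Contracting its differential with the generator of the action gives $db_0=0$. Write $\theta\wedge b_0+c_0=\xi_0+d\beta$ on $U\setminus D$, and let $\chi$ be supported in $U$ and equal to $1$ near $D$. Then $\xi_0+d(\chi\beta)$ is angular, with $b=\chi b_0$.
\end{proof}

\begin{lem}\label{lem:value}
If $\eta=\theta\wedge b+c$ is angular, then $f^*\nu\wedge\eta$ is smooth on $X$. It is nonzero at $x\in D$ if and only if $b$ is nonzero on the line $\ker d(f|_D)_x$.
\end{lem}

\begin{proof}
Near $f(x)$ write $\nu=dz\wedge\nu'$, so that $\nu'$ restricts to a volume form on $Z$. Then
\[
f^*\nu\wedge\eta=-(dh\wedge\theta)\wedge f^*\nu'\wedge b+dh\wedge f^*\nu'\wedge c.
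\]
This is smooth, and its value at $x$ is $-2\,dx_1\wedge dx_2\wedge f^*\nu'\wedge b$. That value is nonzero exactly when $f^*\nu'\wedge b$ is nonzero on $T_xD$. As $f|_D$ is a submersion, the claim follows.
\end{proof}

\subsection{The spinor}
We now allow a term in $d\log r$ as well.

\begin{prop}\label{prop:spinor}
Let $\omega=d\log r\wedge a+\theta\wedge b+c$ be a closed real two-form on $X\setminus D$, where $a$, $b$ and $c$ are smooth on $X$, and $a$ and $b$ are supported in $U$ and closed near $D$. Then $h\omega^n$ is smooth on $X$. If it has no zeros on $X$, then $(X,D)$ admits a stable generalized complex structure which is generated on $X\setminus D$ by $e^{B+i\omega}$ for a real two-form $B$.
\end{prop}

\begin{proof}
Set $\Omega=b+ia$, $B=d\log r\wedge b-\theta\wedge a$ and $H=-dB$. Near $D$ we have $H=d\theta\wedge a$, so $H$ is smooth on $X$ and closed. By \eqref{eq:theta}, near a point of $D$,
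\[
B+i\omega=(d\log r+i\theta)\wedge\Omega+ic=\frac{\Theta}{w}+\gamma,\qquad \Theta:=dw\wedge\Omega,
\]
where $\gamma$ is smooth. As $\Omega$ and $\omega$ are closed there, $d\Theta=0$ and $d\gamma=-H$. Expand the $n$th power of $2i\omega=\Theta/w-\overline\Theta/\overline w+2i\Imag\gamma$, using $\Theta^2=0$. This shows that $h\omega^n$ is smooth, and that at the points of $D$
\begin{equation}\label{eq:mukai}
h\,(2i\omega)^n=-n(n-1)\,\Theta\wedge\overline\Theta\wedge(2i\Imag\gamma)^{n-2}.
\end{equation}

Suppose that $h\omega^n$ has no zeros. On $X\setminus D$ the form $\omega$ is then symplectic and $e^{B+i\omega}$ is killed by $d+H\wedge$, so it generates a generalized complex structure. Near a point of $D$ we use the generator
\[
\rho=w\,e^{B+i\omega}=(w+\Theta)\wedge e^\gamma.
\]
It is smooth. On $D$ it equals $e^\gamma\wedge\Theta$, which by \eqref{eq:mukai} is nonzero and satisfies condition i) of Definition~\ref{defn:gcs}. So the line bundle extends across $D$.

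Since $dw\wedge\Omega\neq0$, there is a local complex vector field $V$ with $dw(V)=0$ and $\Omega(V)=-1$. Then $\iota_V\Theta=dw$, and
\[
d\rho+H\wedge\rho=dw\wedge e^\gamma=\iota_V\rho-(\iota_V\gamma)\wedge\rho,
\]
which is condition ii). Finally, the degree-zero part of $\rho$ is $w$, which vanishes transversally along $D$.
\end{proof}

\section{Constructing fiberwise positive forms}
\label{sec:positive}

In this section we construct the form $\eta$. Call an angular form $\eta$ \emph{positive at $x\in X$} if $f^*\nu\wedge\eta>0$ at $x$. By Lemma~\ref{lem:value} this makes sense on all of $X$ and is an open condition on $x$. We orient the level sets in $X\setminus D$ so that, at a regular point, it means that $\eta$ restricts to a positive area form. Let $\kappa$ be the standard K\"ahler form in the chart $(u_1,u_2)$ around each node. As $f$ is holomorphic there, $\kappa$ is positive everywhere in the chart except at the node.

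\subsection{The fibers}
From now on a \emph{fiber} is a connected component of a level set of $f$. Each level set consists of finitely many fibers, and each fiber is a smooth closed surface, a closed surface with one node, or a circle in $D$. We reserve the word \emph{smooth} for the first kind. We need two facts.
\begin{itemize}
\item[(F1)] \emph{All smooth and nodal fibers have the same class $[F]\in H_2(X\setminus D;\R)$, and $[F]\neq0$.}
\item[(F2)] \emph{Every neighbourhood of a circle fiber contains a smooth fiber.}
\end{itemize}

For (F1), note that the union of the smooth fibers is connected, since its complement consists of finitely many immersed submanifolds of codimension two. On this union the class of the fiber through a point is locally constant, by Ehresmann's theorem. A nodal fiber arises from a nearby smooth one by collapsing a circle, so it has the same class. The class of a regular level set is a multiple of $[F]$, so $[F]\neq0$.

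For (F2), let $C\subset f^{-1}(y)$ be the circle. Take a small compact neighbourhood $N$ of $C$ which misses the nodal fibers and whose boundary misses $f^{-1}(y)$. If $x\notin D$ is close enough to $C$, then $f(x)\notin f(\partial N)$, so the fiber through $x$ stays in $N$.

\begin{lem}\label{lem:xi}
There is an angular form $\xi$ which has integral $1$ over each smooth fiber, has positive integral over each irreducible component of each nodal fiber, and equals $\kappa$ near $\Delta$.
\end{lem}

\begin{proof}
By (F1) there is a class $e\in H^2(X\setminus D;\R)$ which evaluates to $1$ on all smooth and nodal fibers. A reducible fiber is a union of two embedded surfaces $S_1$ and $S_2$ meeting once, transversally and positively. The class of a Thom form of $S_1$ evaluates to $1$ on $S_2$ and to $0$ on the fibers disjoint from $S_1$. By (F1) it therefore evaluates to $-1$ on $S_1$. Adding a multiple of it to $e$ makes $e(S_1)=e(S_2)=\frac12$ and affects no other fiber. Do this for each reducible fiber, and let $\xi$ be an angular representative of $e$, given by Lemma~\ref{lem:rep}. On a ball around a node $\kappa-\xi$ is exact. Cut off a primitive and add its differential to $\xi$.
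\end{proof}

\subsection{Positivity along one fiber}
Fix $\xi=\theta\wedge b+c$ as in Lemma~\ref{lem:xi}.

\begin{lem}\label{lem:one}
For every fiber $C$ there is a correction $\alpha$ such that $\xi+d\alpha$ is positive at all points of $C\setminus\Delta$.
\end{lem}

\begin{proof}
Suppose first that $C$ is a circle in $D$. Let $N\subset U$ be a tubular neighbourhood of $C$ in $X$ on which $b$ is closed. We claim that $\int_Cb\neq0$. Otherwise $b=dg$ on $N$, and by \eqref{eq:dg} the closed form $\xi+d(g\theta)=c+g\,d\theta$ is smooth on $N$. It is then exact, as $H^2(N;\R)=0$. But $N$ contains a smooth fiber by (F2), and the integral over this fiber is $1$. This proves the claim.

It follows that there is a function $g$, supported in $U$, such that $b-dg$ restricts to a nowhere vanishing form on $C$. Put $\alpha=g\theta$. By \eqref{eq:dg} and Lemma~\ref{lem:value}, $f^*\nu\wedge(\xi+d\alpha)$ has no zeros on $C$, so it has constant sign on a neighbourhood of $C$. That neighbourhood contains a smooth fiber, over which $\xi+d\alpha$ has integral $1$. So the sign is positive.

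Now suppose that $C$ is a surface. Let $S$ be the closed oriented surface obtained by separating the two branches at the node, if there is one, and let $P\subset S$ be the preimage of $\Delta$. The pullback of $\xi$ to $S$ is positive near $P$ and has positive integral over each component. So there is a positive area form $\mu$ on $S$ which equals $\xi$ near $P$ and has the same integral over each component. Write $\mu-\xi=d\beta$ on $S$. Near $P$ the form $\beta$ is closed, so after subtracting an exact form we may assume that it vanishes there. Then $\beta$ is compactly supported on the embedded surface $C\setminus\Delta$, and extends to a smooth one-form $\alpha$ on $X$ vanishing near $\Delta$. The restriction of $\xi+d\alpha$ to $C\setminus\Delta$ is $\mu$.
\end{proof}

\subsection{Patching}
Thurston's argument now applies to all three kinds of fiber at once.

\begin{prop}\label{prop:eta}
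There is an angular form $\eta$ which is positive on $X\setminus\Delta$ and equals $\kappa$ near $\Delta$.
\end{prop}

\begin{proof}
Let $y\in Y$. Apply Lemma~\ref{lem:one} to each fiber in $f^{-1}(y)$, cut off the resulting corrections to disjoint neighbourhoods of these fibers, and add them. This gives a correction $\alpha_y$ such that $\xi+d\alpha_y$ is positive on $f^{-1}(y)\setminus\Delta$. This form equals $\kappa$ near $\Delta$, so it is also positive on a punctured neighbourhood of $\Delta$. Hence the set $E_y$ of points of $X\setminus\Delta$ where it is not positive is compact, and $Y\setminus f(E_y)$ is an open neighbourhood of $y$.

Choose a finite partition of unity $\{\psi_j\}$ on $Y$ with $\psi_j$ supported in $Y\setminus f(E_{y_j})$, and set
\[
\eta=\xi+d\Big(\sum_j(\psi_j\circ f)\,\alpha_{y_j}\Big).
\]
This form is angular and equals $\kappa$ near $\Delta$. Since $\nu\wedge d\psi_j=0$ for degree reasons,
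\[
f^*\nu\wedge\eta=\sum_j(\psi_j\circ f)\,f^*\nu\wedge(\xi+d\alpha_{y_j}).
\]
This holds on $X\setminus D$, and on $D$ by continuity. The right-hand side is positive on $X\setminus\Delta$.
\end{proof}

\section{Constructing stable generalized complex structures}
\label{sec:main}

In this section we put the pieces together. We saw after Definition~\ref{defn:gcs} that coorientability is necessary, so Theorems~\ref{thm:four} and~\ref{thm:all} both follow from the next statement.

\begin{thm}\label{thm:precise}
Let $\eta$ be as in Proposition~\ref{prop:eta} and put $\omega_t=f^*\sigma+t\eta$. For all small $t>0$, the pair $(X,D)$ admits a stable generalized complex structure which is generated on $X\setminus D$ by $e^{B+i\omega_t}$ for a real two-form $B$.
\end{thm}

\begin{proof}
Write $\sigma=d\log|z|\wedge a+c$ as in Lemma~\ref{lem:log}, so that $f^*\sigma=d\log h\wedge f^*a+f^*c$. If $\chi$ is supported in $U$ and equal to $1$ near $D$, then $f^*\sigma$ differs from $d\log r\wedge2\chi f^*a$ by a form smooth on $X$. So $\omega_t$ has the shape required in Proposition~\ref{prop:spinor}, and it remains to show that $h\omega_t^n$ has no zeros.

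The form $h\omega_t^n$ is smooth on $X$ for every $t$ and polynomial in $t$, so its coefficients are smooth on $X$. As $\sigma^n=0$ and $z\sigma^{n-1}=\nu$,
\[
h\,\omega_t^n=nt\,f^*\nu\wedge\eta+t^2R_t,
\]
with $R_t$ uniformly bounded for $0\leq t\leq1$. If there are nodes, then $n=2$ and $R_t=h\eta^2$, which equals $h\kappa^2>0$ on an open neighbourhood $W$ of $\Delta$. If there are none, put $W=\emptyset$. On $W$ the first term is nonnegative and the second is positive for all $t>0$. On the compact set $X\setminus W$ we have $f^*\nu\wedge\eta>0$, so the first term dominates for small $t>0$. Thus $h\omega_t^n>0$ on $X$.
\end{proof}

\begin{rem}
If $D$ is not coorientable, the argument still yields the form $\omega_t$. Let $\theta$, $b$ and $g$ take values in the flat orientation line bundle of $ND$, so that $\theta\wedge b$ and $g\theta$ remain ordinary forms. Averaging over rotations needs no orientation. Also, $ND$ is orientable along each circle fiber $C$, because $TX$, $TC$ and $f^*TZ$ are. So Lemmas~\ref{lem:rep} and~\ref{lem:one} hold with the same proofs, and $h\omega_t^n$ is again a volume form. In the language of \cite{CG18}, $\omega_t$ is an elliptic symplectic form with zero elliptic residue. Only the global spinor requires a coorientation.
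\end{rem}

\section{Examples}
\label{sec:examples}

In this section we carry out the construction in one case, and show that coorientability is not automatic.

\begin{exa}
Consider the boundary fibration $f\colon S^3\times S^1\to D^2$, $f(w_1,w_2,s)=w_2$, of \cite[Section 8]{CK}. Take $z=1-|w_2|^2$ and $\sigma=\nu/z$, so that $h=|w_1|^2$ and $\theta=d\arg w_1$. The circle fibers are parametrized by $s$. For one choice of sign, $\eta=\pm\theta\wedge ds$ is positive everywhere. As $\eta^2=0$, we have $h\omega_t^2=2t\,f^*\nu\wedge\eta$, so every $t>0$ gives a stable structure.
\end{exa}

\begin{exa}\label{exa:klein}
Let $X$ be the quotient of $S^2\times(\R/\Z)^2$, with $S^2\subset\R^3$, by the free orientation-preserving involution
\[
(x_1,x_2,x_3;s,s')\mapsto(x_1,-x_2,x_3;-s,s'+\tfrac12).
\]
Let $\Sigma=[-1,1]\times\R/\Z$, $Z=\partial\Sigma$ and $f=(x_3,2s')$. The defining function $1-x_3^2$ pulls back to $x_1^2+x_2^2$, so $f$ is a boundary fibration, and $[Z]=0$. The closed form $d\arg(x_1+ix_2)\wedge ds$ descends to $X\setminus D$ and has nonzero integral over the smooth fibers. So $f$ is homologically essential. However, $D$ consists of two Klein bottles in an oriented manifold, and hence is not coorientable. Thus $(X,D)$ admits no stable generalized complex structure. Examples over the disk with non-coorientable $D$, including one on $S^4$, can be found in \cite{BCK}.
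\end{exa}

\begin{thebibliography}{99}

\bibitem{BCK} S.~Behrens, G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Classification of boundary Lefschetz fibrations over the disc}, Geometry and Physics: A Festschrift in Honour of Nigel Hitchin, vol.~2, Oxford University Press, 2018, 399--418. arXiv:1706.09207.

\bibitem{CG09} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Blow-up of generalized complex 4-manifolds}, J. Topol. \textbf{2} (2009), 840--864.

\bibitem{CG18} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1075--1111. arXiv:1503.06357.

\bibitem{CK} G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Fibrations and stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{117} (2018), 1242--1280. Numbering follows arXiv:1703.03798 (March 2017).

\bibitem{CKW} G.~R.~Cavalcanti, R.~L.~Klaasse and A.~Witte, \emph{Fibrations in semi-toric and generalized complex geometry}, arXiv:2012.13282.

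\bibitem{CW} G.~R.~Cavalcanti and B.~Wensink, \emph{Symplectizing stable generalized complex four-manifolds}, arXiv:2611.29572.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem{Goto} R.~Goto, \emph{Unobstructed deformations of generalized complex structures induced by $C^\infty$ logarithmic symplectic structures and logarithmic Poisson structures}, arXiv:1501.03398.

\bibitem{GH} R.~Goto and K.~Hayano, \emph{$C^\infty$-logarithmic transformations and generalized complex structures}, arXiv:1305.4001.

\bibitem{Gualtieri} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. (2) \textbf{174} (2011), 75--123.

\bibitem{GMP} V.~Guillemin, E.~Miranda and A.~R.~Pires, \emph{Symplectic and Poisson geometry on $b$-manifolds}, Adv. Math. \textbf{264} (2014), 864--896.

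\bibitem{Hitchin} N.~Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{Klaasse} R.~L.~Klaasse, \emph{Geometric structures and Lie algebroids}, PhD thesis, Utrecht University, 2017. arXiv:1712.09560.

\bibitem{Nicolaescu} L.~Nicolaescu, \emph{An invitation to Morse theory}, second edition, Universitext, Springer, 2011.

\bibitem{Thurston} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
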